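\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\title[Toroidal orbifold quotients and cyclic Sylow subgroups]
{Toroidal Orbifold Quotients by Groups with Cyclic Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on $X=\R^n/\Z^n$ through an integral
representation. Adem, Duman and G\'omez computed $H^*(X/G;\Z)$ for $G$
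of prime order. We give a closed formula for the $p$-torsion whenever
a Sylow $p$-subgroup of $G$ is cyclic, of any order, and acts
$p$-adically through permutation modules and relative augmentation
ideals. The last condition is automatic when $p^2\nmid|G|$. This yields
the integral cohomology of $\underline{B}\Gamma$ for every
crystallographic group $\Gamma$ whose holonomy has square-free order.
We also prove that finitely many additive invariants of the lattice
determine $H^*(X/G;\Z)$ if and only if all Sylow subgroups of $G$ are
cyclic of cube-free order.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a $\Z G$-lattice of rank $n$, where $G$ is a finite group.
Then $G$ acts on the torus $X=X_L=(L\otimes\R)/L$, and $X/G$ is the
underlying space of a toroidal orbifold. For $G=\Z/p$, Adem, Duman and
G\'omez \cite{ADG} expressed $H^*(X/G;\Z)$ in terms of the type $(r,s,t)$
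of $L$, that is, the multiplicities of the three indecomposable $p$-adic
lattices. Here we extend their computation to groups with cyclic Sylow
subgroups. By the transfer, the rank $\alpha_k$ of $H^k(X/G;\Z)$ is
given by
\begin{equation}\label{rank}
\sum_k\alpha_kx^k=\frac1{|G|}\sum_{g\in G}\det(1+xg\mid L),
\end{equation}
and the torsion is annihilated by $|G|$. So we fix a prime $p$ and study
the $p$-torsion.

\medskip

Let $K=\langle u\rangle$ be a cyclic $p$-group. For divisors $a,b$ of
$|K|$ put
\[
M_a=\Z[u]/(u^a-1),\qquad I_{a,b}=\ker(M_a\to M_b)\quad(b<a).
\]
A $\Z K$-lattice is of \emph{augmentation type} if it becomes isomorphic
to a direct sum of such lattices after tensoring with the $p$-adic
integers $\Z_p$. When $|K|=p$ every lattice is of augmentation type.

Let $R$ be the ring of Witt vectors of $\F=\overline{\F}_p$. Suppose
that $H=K\rtimes\langle h\rangle$, where $h$ has order prime to $p$. Then
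$huh^{-1}=u^\omega$ for a $(p-1)$-th root of unity $\omega\in\Z_p$ (take
$\omega=1$ if $K=1$), and $h$ acts on $M_a$ and $I_{a,b}$ by
$u\mapsto u^\omega$. Write $R_\lambda$ for $R$ with $K$ acting trivially
and $h$ acting by a root of unity $\lambda$. If a $\Z H$-lattice $L$ is
of augmentation type over $K$, then by Lemma \ref{type}
\begin{equation}\label{decomp}
L\otimes R\cong\bigoplus_{(a,\lambda)}M_a\otimes R_\lambda\ \oplus
\bigoplus_{(a,b,\lambda)}I_{a,b}\otimes R_\lambda
\end{equation}
for a unique list of summands, with repetitions. This list replaces the
type $(r,s,t)$ in our main result.

\begin{theorem}\label{main}
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup $P$, and let
$L$ be a $\Z G$-lattice of augmentation type over $P$. For $c\ge1$ let
$\beta_{k,c}$ be the number of cyclic summands of order at least $p^c$
in the $p$-torsion subgroup of $H^k(X/G;\Z)$. Then
\[
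\sum_{k,c}\beta_{k,c}\,x^ky^c=\frac1{|G|}\sum_{Q}\ \sum_{g\in N_G(Q)}
\Theta_\omega(F_{Q,g}),
\]
where $Q$ runs over the nontrivial $p$-subgroups of $G$ and the terms
are defined as follows. Let $|Q|=p^i$, let $K$ be generated by $Q$ and
the $p$-part of $g$, and let $h$ be the $p'$-part of $g$. Take $\omega$
and the decomposition (\ref{decomp}) for $K\rtimes\langle h\rangle$, and
put $a_l=\min(a,|K|/p^l)$. Then
\[
F_{Q,g}=\prod_{(a,\lambda)}\Big(1-\lambda^a\prod_{l=0}^iz_l^{a_l}\Big)
\prod_{(a,b,\lambda)}\Big(\sum_{j=0}^{a/b-1}\lambda^{bj}
\prod_{l=0}^iz_l^{\,b\lfloor ja_l/a\rfloor}\Big),
\]
and $\Theta_\omega$ is the linear map given by
\[
\Theta_\omega(z_0^{d_0}\cdots z_i^{d_i})=(-1)^{d_i}
\sum_{\substack{k=d_i+3,\,d_i+5,\dots\\ k\le d_0}}
\omega^{(k-1-d_i)/2}\,x^ky^{c(k)},
\]
with $c(k)$ the number of $l\le i$ for which $k-d_l$ is odd and at
least $3$.
\end{theorem}

For $P$ cyclic of any order, the hypothesis on $L$ holds for permutation
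and signed permutation lattices, for root lattices of type $A$ permuted
by $G$, and for actions that are free away from the origin. It also
holds if $|P|=4$ and $L^P=0$. See Lemma \ref{examples}.

\medskip

Davis and L\"uck \cite{DL} computed $H^*(X/G;\Z)$ for $G=\Z/p$ acting
freely away from the origin, and Langer and L\"uck \cite{LL2} studied
the quotient for all cyclic groups under that assumption. Swan
\cite{Swan} gave a method for cyclic products, which correspond to free
$\Z G$-modules. The related groups $H^*(L\rtimes\Z/m;\Z)$ are treated in
\cite{AGPP} and \cite{SV} for square-free $m$. For $m=4$ the collapse
theorem of \cite{AGPP}, on which \cite{ADG} rests, is false \cite{LL1}.

Our argument works on the level of chains. We replace $X$ by the
infinite symmetric product of a graph and apply Steenrod's splitting, in
the simplicial form due to Dold \cite{Dold}. We refine the splitting by
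a multigrading similar to the one in \cite[\S1]{LL1}. The resulting
pieces are shifted endosplit $p$-permutation resolutions in the sense of
Rickard \cite{Rickard}, which have been classified over a field by
Miller \cite{Miller}. The version that we need is proved in Section
\ref{sec:pure}.

\medskip

A crystallographic group $\Gamma$ with lattice $L$ and holonomy $G$
gives an affine action of $G$ on $\R^n/L$. Its orbit space is
$\underline{B}\Gamma=\underline{E}\Gamma/\Gamma$, whose Betti numbers
are again given by (\ref{rank}). Suppose that $|P|=p$, put $W=N_G(P)/P$,
and let $\nu\in\Z P$ be the norm element. Consider the $\F_pW$-modules
\[
\mathsf R=H^1(P,L),\qquad \mathsf S=\nu L/pL^P,\qquad
\mathsf T=L^P/\nu L,
\]
of dimensions $r$, $s$ and $t$. For $g\in W$, a product indexed by one
of these modules runs over the eigenvalues $\lambda$ of $g$ on it,
lifted to roots of unity in $R$. Let $g$ act on $P$ by
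$u\mapsto u^\omega$. Using the relation $\alpha^2=\omega$, write
\[
\prod_{\mathsf R}\frac{1-(\lambda\alpha x)^p}{1-\lambda\alpha x}\,
\prod_{\mathsf S}(1+\lambda^p\alpha^{p-1}x^p)\prod_{\mathsf T}(1+\lambda x)
=F_g^+(x)+\alpha F_g^-(x).
\]

\begin{theorem}\label{cryst}
Let $1\to L\to\Gamma\to G\to1$ be a crystallographic group, and let $p$
divide $|G|$ exactly once. The $p$-torsion subgroup of
$H^k(\underline{B}\Gamma;\Z)$ is $(\Z/p)^{\beta_k}$, where
$\sum_k\beta_kx^k=|W|^{-1}\sum_{g\in W}T_g(x)$ and $T_g$ is as follows.
\begin{itemize}
\item If the extension splits over $P$, then
\begin{multline*}
T_g=x\prod_{\mathsf T}(1+\lambda x)\\
+\frac{x}{1-\omega x^2}\Big[\omega x^2\,|\mathsf R^g|\det(1+xg\mid L^P)
-F_g^+-\omega xF_g^-\Big].
\end{multline*}
\item If it does not split over $P$, then
$T_g=\omega xF_g^-/(1+\omega x)$.
\end{itemize}
In particular this determines $H^*(\underline{B}\Gamma;\Z)$ whenever
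$|G|$ is square-free.
\end{theorem}

The split case with $G=P$ is the main theorem of \cite{ADG}. One would
like to have a theorem of that form for all lattices over all cyclic
groups. The next result shows that this is impossible already for
$\Z/p^3$. An \emph{additive invariant} is an integer-valued function of
the isomorphism class of a lattice that is additive on direct sums, as
$r$, $s$ and $t$ are.

\begin{theorem}\label{finite}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item There are finitely many additive invariants of $\Z G$-lattices
whose values on $L$ determine the groups $H^*(X_L/G;\Z)$.
\item For every prime $p$, the Sylow $p$-subgroups of $G$ are cyclic of
order at most $p^2$.
\end{enumerate}
\end{theorem}

A gap remains between Theorems \ref{main} and \ref{finite}. The group
$\Z/p^2$ has $4p+1$ indecomposable $p$-adic lattices \cite[\S34]{CR},
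and six of them are of augmentation type. We do not obtain a closed
formula when the others occur.

\section{Preliminaries}

Throughout Sections 2--5, $H=K\rtimes\langle h\rangle$ is as in the
introduction, $|K|=p^e$, and $K_l$ is the subgroup of order $p^l$. The
Krull--Schmidt theorem holds for finitely generated $RH$-modules and for
bounded complexes of them.

\begin{lemma}\label{examples}
The following $\Z K$-lattices are of augmentation type:
\begin{enumerate}
\item the kernel of $\Z[E]\to\Z[V]$, for any map $E\to V$ of finite
$K$-sets;
\item signed permutation lattices, and lattices over the maximal order
of $\Q K$, such as those on which $K$ acts freely away from $0$;
\item lattices with $L^K=0$, if $|K|=4$.
\end{enumerate}
Augmentation type is preserved by restriction to subgroups.
\end{lemma}
\Proof
In (1) we may assume that $V$ is a single orbit. Let $E_0$ be a smallest
orbit in $E$. Every other orbit has a map $\rho$ to $E_0$ over $V$, and
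the elements $\sigma-\rho(\sigma)$ span a permutation summand of the
kernel. What remains is $I_{|E_0|,|V|}$ or zero. The last assertion of
the lemma follows from (1).

For (2), note that $\Z[\zeta_a]\cong I_{a,a/p}$ and that $\Z_p[\zeta_a]$
is a principal ideal domain. A signed permutation lattice is a sum of
lattices $M_a$ and $\Z[u]/(u^a+1)\cong I_{2a,a}$.

In (3), $L\otimes\Z_2$ is an extension of copies of $\Z_2[i]$ by copies
of the sign module. Its class is a matrix over $\F_2$, which a change of
bases makes diagonal. The nonsplit extension of rank three is
$I_{4,1}\otimes\Z_2$.
\qed

\begin{lemma}\label{type}
An $RH$-lattice whose restriction to $K$ is a sum of modules
$M_a\otimes R$ and $I_{a,b}\otimes R$ has a decomposition as in
(\ref{decomp}), with a unique list of summands.
\end{lemma}
\Proof
As $[H:K]$ is a unit, the lattice is a summand of the module induced
from its restriction to $K$. For $B=M_a$ or $I_{a,b}$ we have
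$\Ind_K^H(B\otimes R)\cong\bigoplus_\lambda B\otimes R_\lambda$. Each
$B\otimes R_\lambda$ is cyclic over the local ring $RK$, hence
indecomposable. Its annihilator in $RK$ determines $B$, and its simple
quotient then determines $\lambda$. Now apply Krull--Schmidt.
\qed

\medskip

Recall that a map of $K$-CW complexes that is an $R$-homology
isomorphism on all fixed point sets is also one on orbit spaces. If $P$
is a Sylow $p$-subgroup of $G$, then $H_*(-/G;R)$ is a natural summand
of $H_*(-/P;R)$, because $R$ is a summand of $R[G/P]$.

\begin{lemma}\label{isogeny}
Let $L_0\subset L$ be $\Z K$-lattices with $[L:L_0]$ finite and prime to
$p$. Then $X_{L_0}\to X_L$ is an $R$-homology isomorphism on all fixed
point sets.
\end{lemma}
\Proof
Let $\Delta$ be the kernel and let $Q\le K$. Since $H^1(Q,\Delta)=0$, we
have $X_L^Q=X_{L_0}^Q/\Delta^Q$. The component group $H^1(Q,L_0)$ of
$X_{L_0}^Q$ is a $p$-group, so $\Delta^Q$ lies in the identity
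component. Thus the map is bijective on components, and on each of them
it is a covering of tori of degree prime to $p$.
\qed

\medskip

An $RH$-lattice $M$ is a \emph{$p$-permutation module} if it has a
$K$-stable basis. By Lemma \ref{type} it is then a sum of modules
$R[K/K_l]\otimes R_\lambda$. Its \emph{Brauer quotient} at $Q\le K$ is
the $\F[H/Q]$-module
\[
M(Q)=M^Q\Big/\Big(pM^Q+\sum_{Q'<Q}\operatorname{tr}_{Q'}^QM^{Q'}\Big).
\]
The $Q$-fixed elements of a $K$-stable basis form a basis of $M(Q)$. It
follows that this construction commutes with tensor products and duals
of $p$-permutation modules, and that $M^H\to M(Q)^H$ is surjective (see
\cite{Broue}). We apply it degreewise to complexes.

\section{Structure of the chain complex}

In this section the chains on $X$ are replaced by a complex that depends
only on $L\otimes R$.

\medskip

A \emph{presentation} of a $\Z K$-lattice is a surjection
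$D=(\partial:D_1\to D_0)$ of permutation modules having that lattice as
its kernel. For $RH$-lattices we use $p$-permutation modules instead.
There is no $\Ext^1$ between two such modules. Hence a homomorphism of
lattices extends to their presentations, uniquely up to chain homotopy.
The same holds for \emph{twisted} homomorphisms, that is, those with
$f(um)=huh^{-1}f(m)$.

Let $\cN D$ be the nerve of the groupoid in which $D_1$ acts on $D_0$ by
translation, so $(\cN D)_q=D_0\oplus D_1^q$. This is the simplicial
module that corresponds to $D$ under the Dold--Kan equivalence. For $D$
defined over $R$, let $\cS^j(D)$ be the normalized chain complex of
$\Sym^j_R(\cN D)$, and put $\cS(D)=\bigoplus_j\cS^j(D)$. Each $\cS^j(D)$
is a complex of $p$-permutation modules that vanishes above degree $j$.

Chain homotopies give simplicial homotopies, which $\Sym^j$ preserves
\cite{Dold}. So if $D$ presents $M$, the equivariant homotopy type of
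$\cS(D)$ depends only on $M$, and we also write $\cS(M)$ for it. This
construction commutes with restriction to subgroups, and by the
Eilenberg--Zilber theorem
\begin{equation}\label{exp}
\cS(M\oplus M')\simeq\cS(M)\otimes\cS(M').
\end{equation}

\begin{lemma}\label{model}
Let $L$ be a $\Z H$-lattice of augmentation type over $K$. Then
$C_*(X;R)$ and $\cS(L\otimes R)$ are connected by $RK$-linear
quasi-isomorphisms. Moreover, $H_m(X/H;R)$ and $H_m(\cS(L\otimes R)_H)$
have isomorphic torsion submodules for all $m$.
\end{lemma}
\Proof
By approximating a $p$-adic isomorphism, choose a $K$-sublattice
$L_0\subset L$ of index prime to $p$ that is a sum of lattices $M_a$ and
$I_{a,b}$. It has a presentation $D=(\Z[E]\to\Z[V])$ in which $\partial$
sends each element of $E$ to an element of $V$ or to $0$. Put $A=\cN D$.

\smallskip
\emph{Step 1.} Let
\[
Y=\big(D_0\oplus(D_1\otimes\R)\big)/\{(\partial t,-t):t\in D_1\}
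\cong(D_1\otimes\R)/L_0 .
\]
It contains $X_{L_0}$ as an equivariant deformation retract. Define
$|A|\to Y$ by sending $(v;t_1,\dots,t_q)$ to the affine simplex with
vertices $(v,t_1+\dots+t_i)$, $0\le i\le q$. Since $H^1(Q,D_1)=0$, on
$Q$-fixed points this is the same construction applied to $D^Q$. There
it is a homotopy equivalence: both sides have aspherical components, and
the map identifies $\pi_0$ with $H_0(D^Q)$ and $\pi_1$ with $H_1(D^Q)$
on both. With Lemma \ref{isogeny} we obtain
\begin{equation}\label{AX}
H_*(R[A]_K)\cong H_*(X/K;R).
\end{equation}
This is natural for ordinary or twisted endomorphisms of $L$ that
preserve $L_0$, together with their extensions to $D$.

\smallskip
\emph{Step 2.} Let $A^+\subset A$ be the simplicial monoid with
$A^+_q=\N[V]\oplus\N[E]^q$. We claim that $(A^+)^Q\to A^Q$ is a weak
equivalence for all $Q\le K$. Let $t$ be the sum of the elements of $E$,
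and let $\mathcal C_i$ be the translation category of $\N[E]^Q$ acting
on $\N[V]^Q-i\,\partial t$. The nerve of $\mathcal C_0$ is $(A^+)^Q$.
Translation by $\partial t$ is a homotopy inverse to
$\mathcal C_i\subset\mathcal C_{i+1}$, since $t$ gives natural
transformations from the identity to both composites. All coefficients
of $\partial t$ are positive, so $\bigcup\mathcal C_i$ has object set
$\Z[V]^Q$. Its nerve is the pullback of the covering
$A^Q\to B(\Z[E]^Q)$ along $B(\N[E]^Q)\to B(\Z[E]^Q)$. The last map is a
weak equivalence, and the claim follows.

Faces and degeneracies of $A$ send each standard basis element to a
basis element or to $0$. Hence $\sigma\mapsto[\sigma]-1$ defines a
$K$-equivariant isomorphism of simplicial rings
$\Sym(A\otimes R)\cong R[A^+]$. This proves the first assertion, and it
gives
\begin{equation}\label{split}
H_m(R[A]_K)=\bigoplus_jH_m(\cS^j(D\otimes R)_K).
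\end{equation}

\smallskip
\emph{Step 3.} Let $J$ be the augmentation ideal of $R[A]$. Then
$R[A]=\Sym^{<j}\oplus J^j$ and $\Sym^{\ge j}\subset J^j$. So the image
of $H_m((J^j)_K)$ in (\ref{split}) is the sum of the terms of index at
least $j$. An ordinary or twisted endomorphism $f$ of $D$ preserves
$J^j$ and induces $\Sym^jf$ on $J^j/J^{j+1}$. It therefore acts on
(\ref{split}) by a triangular matrix with diagonal entries $\cS^j(f)$.

For a finitely generated $R$-module $M$ with torsion submodule $T$, put
$U_cM=p^{c-1}T/p^cT$. This is an additive functor, and $\dim U_cM$
counts the cyclic summands of $T$ of length at least $c$. Choose an
integer $\ell\equiv1\pmod p$ with $\ell L\subset L_0$, and let $f$
extend the twisted endomorphism $\ell h$ of $L_0$. Let $D'$ be a
presentation of $L\otimes R$ over $RH$. Under the $K$-linear equivalence
$D\otimes R\simeq D'$ the map $f$ is homotopic to $\ell h$, and
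$\cS^j(\ell h)=\ell^jh$. By (\ref{AX}), the eigenvalues of $\ell h$ on
$U_cH_m(X/K;R)$ are those of $h$ on $U_cH_m(\cS(D')_K)$, with
multiplicities.

The same argument with $1$ in place of $h$ shows that the self-map
$\ell$ of $X$ acts unipotently on $U_cH_m(X/K;R)$. It commutes with $h$,
so $h$ has the same eigenvalues on the two spaces. The multiplicities of
the eigenvalue $1$ are $\dim U_cH_m(X/H;R)$ and
$\dim U_cH_m(\cS(D')_H)$, which proves the second assertion.
\qed

\section{Pure complexes}\label{sec:pure}

In this section we compute the torsion in $H_*(C_H)$ for a class of
complexes $C$ that will turn out to contain $\cS(L\otimes R)$.

\begin{definition}
Let $d=(d_0\ge d_1\ge\dots\ge d_e\ge0)$. A bounded complex $C$ of
$p$-permutation $RH$-modules is \emph{$d$-pure} if for each $l$ the
homology of $C(K_l)$ vanishes outside degree $d_l$. A complex is
\emph{admissible} if it is homotopy equivalent to a finite direct sum of
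pure complexes.
\end{definition}

We first construct the basic examples. For $d_e\le m\le d_0$ put
$n_m=p^{\#\{l\,:\,d_l<m\}}$, and define
\[
f_{d_e}=1,\qquad f_{m+1}=(u^{n_m}-1)/f_m .
\]
These are monic polynomials, because $n_m$ divides $n_{m+1}$. In
$R[[u-1]]$ consider the descending chain of ideals
$\fa_m=(f_{d_e}\cdots f_{m-1})$. The first two are the unit ideal, and
$\fa_{m+2}=(u^{n_m}-1)\fa_m$. So all of them are stable under
$h:u\mapsto u^\omega$. Let $\cE(d)$ be the complex of $RH$-modules with
\[
\cE(d)_m=\fa_m/\fa_{m+2}\qquad(d_e\le m\le d_0)
\]
and differentials induced by the inclusions. The ideal $\fa_m$ is
generated by a product of $o_m=\lfloor(m-d_e)/2\rfloor$ factors of the
form $u^n-1$. Hence $h$ acts on $\fa_m/(u-1)\fa_m\cong R$ by
$\omega^{o_m}$, and
\begin{equation}\label{terms}
\cE(d)_m\cong M_{n_m}\otimes R_{\omega^{o_m}}.
\end{equation}
The part of $\cE(d)$ in degrees $\le d_l$ is exact below its top degree,
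and its reduction modulo $p$ is $\cE(d)(K_l)$. Thus $\cE(d)$ is
$d$-pure.

\begin{lemma}\label{string}
The torsion submodule of $H_{k-1}(\cE(d)_K)$ is zero unless $k\le d_0$
and $k-d_e\in\{3,5,\dots\}$. In that case it is $R/p^c$, where $c$ is
the number of $l$ with $k-d_l\in\{3,5,\dots\}$, and $h$ acts on it by
$\omega^{(k-1-d_e)/2}$.
\end{lemma}
\Proof
Each term of $\cE(d)_K$ is $R$, and the differential into degree $m$ is
multiplication by $f_m(1)$. We have $f_{d_e}(1)=1$ and
$f_{d_e+1}(1)=0$. The value of $f_{m+2}/f_m$ at $1$ is
$n_{m+1}/n_m=p^{\#\{l\,:\,d_l=m\}}$. So $f_m(1)=0$ when $m-d_e$ is odd,
and otherwise $f_m(1)=p^c$, where $c$ counts the $l$ with
$m-d_l\in\{2,4,\dots\}$. Put $m=k-1$.
\qed

\medskip

For $0\le j\le e$, form the complex $\cE(d_0,\dots,d_j)$ for the group
$K_j\rtimes\langle h\rangle$, and let $\cE_j(d)$ be the complex induced
from it to $H$. It is $d$-pure. Its Brauer quotient at $K_j$ is
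$\F[K/K_j]$ in degree $d_j$, and those at larger subgroups are zero. Its
terms are indecomposable, and consecutive terms are joined by nonzero
differentials. So it is an indecomposable complex and has a local
endomorphism ring.

The first paragraph of the next proof is a special case of a result of
Bouc \cite{Bouc}.

\begin{lemma}\label{classify}
A $d$-pure complex is the direct sum of a contractible complex and
complexes $\cE_j(d)\otimes R_\lambda$.
\end{lemma}
\Proof
Suppose first that $C$ is $0$-pure, with lowest nonzero term in degree
$m<0$. Then $C_{m+1}\to C_m$ is onto on all Brauer quotients. By
Nakayama's lemma and induction on $|Q|$, it is onto on $Q$-fixed points
for all $Q\le K$. So it has a $K$-linear section, and averaging gives an
$H$-linear one. This splits off a contractible summand containing $C_m$.
Repeating this for $C$ and its dual, we find that $C$ is homotopy
equivalent to a $p$-permutation module in degree $0$.

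Now let $C$ and $C'$ be $d$-pure. Then $\Hom_R(C,C')$ is $0$-pure, hence
equivalent to a module $M$. Here $M^H$ is the group of homotopy classes
of maps $C\to C'$, and
\[
M(Q)=\Hom_\F\big(H_*(C(Q)),H_*(C'(Q))\big).
\]
As $M^H\to M(Q)^H$ is onto, every $H$-linear map
$H_*(C(Q))\to H_*(C'(Q))$ comes from a chain map $C\to C'$.

Take $C'=C$. If all $C(Q)$ are acyclic, then $M=0$ and $C$ is
contractible. Otherwise let $Q=K_j$ be maximal with
$V=H_*(C(Q))\ne0$. No element of a $K$-stable basis of $M$ is fixed by a
larger subgroup, so $\operatorname{End}_\F(V)=M(Q)$ is free over
$\F[K/Q]$. By Higman's criterion $V$ is projective over $K/Q$, and hence
over $H/Q$. It therefore has a summand isomorphic to $H_*(I(Q))$, where
$I=\cE_j(d)\otimes R_\lambda$ for some $\lambda$. Lift the inclusion and
the projection to maps $I\to C\to I$. The composite is the identity on
$H_*(I(Q))$, so it is not in the radical of the local ring
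$\operatorname{End}(I)$. Thus $I$ is a summand of $C$, and we finish by
induction on the total rank.
\qed

\medskip

Let $Q=K_i$ and $g\in H$. Let $K'$ be generated by $Q$ and the $p$-part
of $g$. For a bounded complex $C$ of $p$-permutation modules, let
$\chi_{Q,g}(C)$ be the alternating sum of the Brauer characters of the
$p'$-part of $g$ on the terms of $C(K')$, or equivalently on its
homology. If $C\simeq\bigoplus_dC_d$ is admissible, with $C_d$ being
$d$-pure, put
\[
F_{Q,g}(C)=\sum_d\chi_{Q,g}(C_d)\,z_0^{d_0}\cdots z_i^{d_i}.
\]
This depends only on the homotopy type of $C$ over $\langle Q,g\rangle$.
To see this, restrict each $C_d$ to that group and apply Lemma
\ref{classify}. The noncontractible summands are unique by
Krull--Schmidt. Those induced from a proper subgroup contribute zero,
and each of the others determines $d_0,\dots,d_i$. By the K\"unneth
formula, the tensor product of a $d$-pure and a $d'$-pure complex is
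$(d+d')$-pure, and $F_{Q,g}$ is multiplicative.

In the next statement $\omega$ and $\lambda$ are regarded as characters
of $H/K$.

\begin{lemma}\label{euler}
Let $C$ be admissible. Then
\[
\sum_{k,c}\dim U_cH_{k-1}(C_H)\,x^ky^c=\frac1{|H|}\sum_{i=1}^e
\sum_{g\in H}\Theta_{\omega(g)}\big(F_{K_i,g}(C)\big).
\]
\end{lemma}
\Proof
We may assume that $C=\cE_j(d)\otimes R_\lambda$. The terms with $i>j$
vanish, so let $i\le j$. For a character $\mu$ of $H/K$ write $[\mu]=1$
if $\mu$ is trivial and $[\mu]=0$ otherwise. By (\ref{terms}),
\[
C_m\cong R[K/K_l]\otimes R_{\lambda\omega^{o_m}},\qquad
o_m=\lfloor(m-d_j)/2\rfloor,
\]
where $l\ge i$ exactly when $m\le d_i$. If $l\ge i$, the contribution of
$C_m$ to $\chi_{K_i,g}(C)$ is $(-1)^m$ times the ordinary character of
$C_m$ at $g$. If $l<i$, it is zero.

Let $k\le d_0$ and $k-d_i\in\{3,5,\dots\}$. By Frobenius reciprocity,
the coefficient of $x^ky^{c(k)}$ in the $i$-th term on the right is
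\[
\sum_{m=d_j}^{d_i}(-1)^{d_i+m}\,[\lambda\omega^{o_m+(k-1-d_i)/2}].
\]
Consecutive terms cancel in pairs. The sum is $0$ if $d_i-d_j$ is odd,
and is $[\lambda\omega^{(k-1-d_j)/2}]$ if $d_i-d_j$ is even.

So $x^k$ occurs only if $k\le d_0$ and $k-d_j\in\{3,5,\dots\}$. For such
$k$, let $i_1<\dots<i_c$ be the indices $i\le j$ with
$k-d_i\in\{3,5,\dots\}$. All of them are positive, and the exponent of
$y$ attached to $i_b$ is $b$. The coefficient of $x^k$ on the right is
therefore $[\lambda\omega^{(k-1-d_j)/2}](y+\dots+y^c)$. Lemma
\ref{string}, applied to $K_j$, gives the same on the left.
\qed

\section{Modules of type $M_a$ and $I_{a,b}$}

We now compute the polynomials $F_{Q,g}$ for the summands of
(\ref{decomp}).

\begin{lemma}\label{blocks}
Let $M$ be $M_a\otimes R_\lambda$ or $I_{a,b}\otimes R_\lambda$. Then
$\cS(M)$ is admissible. If $Q=K_i$, $\langle Q,g\rangle=H$ and $h$ is
the $p'$-part of $g$, then $F_{Q,g}(\cS(M))$ is the factor attached to
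$M$ in Theorem \ref{main}.
\end{lemma}
\Proof
Use the presentation $D=(R[E]\to R[V])\otimes R_\lambda$. Here $E$ is
the quotient of $K$ of order $a$, while $V$ is empty in the first case
and is the quotient of order $b$ in the second. In simplicial degree
$q$, $\Sym(\cN D)$ is a polynomial ring on $V$ and $q$ copies of $E$.

Put $S=E$ in the first case and $S=V$ in the second, and label each
variable by its image in $S$. The \emph{weight} of a monomial is the
function $w:S\to\N$ that counts its labels. The simplicial operators
preserve weights. So $\cS(D)$ is a direct sum of bounded complexes
$C_w$, one for each $H$-orbit of weights. The weights in an orbit have
the same stabilizer $K_j$ in $K$, and $C_w(K_l)=0$ for $l>j$. Put
$d_l=0$ for those $l$.

Let $l\le j$. The $K_l$-fixed monomials are the monomials in the
products $\xi_{\bar v}$ and $\xi_{\bar\sigma}$ of the variables in
$K_l$-orbits $\bar v\subset V$ and $\bar\sigma\subset E$. Hence the
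Brauer quotient of $\Sym(\cN D)$ at $K_l$ is the bar construction that
computes
\[
\operatorname{Tor}^{\F[\xi_{\bar\sigma}]}\big(\F[\xi_{\bar v}],\F\big).
\]
There are $a_l$ orbits in $E$. In the second case there are
$b_l=\min(b,|K|/p^l)$ orbits in $V$.

In the first case Tor is an exterior algebra, with one generator of
degree $1$ for each $\bar\sigma$. Its part of weight $w$ lies in degree
$d_l=\sum_{\bar\sigma}w(\bar\sigma)$, where $w(\bar\sigma)$ is the
constant value of $w$ on $\bar\sigma$. It vanishes unless $w\le1$.

In the second case put $\kappa_l=ab_l/(a_lb)$. There are $a/(b\kappa_l)$
orbits $\bar\sigma$ over each $\bar v$, and each $\xi_{\bar\sigma}$ acts
as $\xi_{\bar v}^{\kappa_l}$. By the Koszul complex, Tor is the tensor
product over $\bar v$ of the algebras
\[
\F[\xi_{\bar v}]/(\xi_{\bar v}^{\kappa_l})\otimes
\wedge\big(\eta_1,\dots,\eta_{a/(b\kappa_l)-1}\big),
\]
where each $\eta$ has degree $1$ and the weight of
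$\xi_{\bar v}^{\kappa_l}$. The part of weight $w$ lies in degree
$d_l=\sum_{\bar v}\lfloor w(\bar v)/\kappa_l\rfloor$. It vanishes unless
$w<a/b$.

In both cases $d_l$ depends only on the $H$-orbit of $w$. It is
nonincreasing in $l$, since orbits merge and $\kappa_l$ does not
decrease. Thus $C_w$ is $d$-pure. All but finitely many $C_w$ are
contractible, by Lemma \ref{classify}, so $\cS(M)$ is admissible.

The number $\chi_{Q,g}(C_w)$ is computed from $C_w(K)$, so only constant
weights contribute. In the first case $w=0$ contributes $1$. The weight
$w=1$ gives a single class of degree $1$, on which $h$ acts by
$\lambda^a$, and $d_l=a_l$. In the second case each constant weight
$w<a/b$ gives the single class $\xi_V^{w}$ of degree $0$, on which $h$
acts by $\lambda^{bw}$. Here $d_l=b_l\lfloor w/\kappa_l\rfloor$. This
equals $b\lfloor wa_l/a\rfloor$: that is clear if $b_l=b$, and both
numbers are zero if $b_l<b$.
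\qed

\begin{corollary}\label{hypo}
Theorem \ref{main} holds for $G=H$.
\end{corollary}
\Proof
By (\ref{decomp}), (\ref{exp}) and Lemma \ref{blocks}, the complex
$C=\cS(L\otimes R)$ is admissible. The same three facts, applied to the
subgroup $\langle Q,g\rangle$, give $F_{Q,g}(C)=F_{Q,g}$. Now use Lemmas
\ref{model} and \ref{euler} and the universal coefficient theorem.
\qed

\section{The general case}

Call a subgroup of $G$ \emph{hypoelementary} if it has a normal
$p$-subgroup with cyclic quotient of order prime to $p$. A theorem of
Conlon (\cite{Conlon}, \cite[\S81]{CR}) states that two finite $G$-sets
have isomorphic permutation modules over $\Z_p$ if every hypoelementary
subgroup fixes the same number of points in both.

\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
For $H\le G$, let $\beta(H)$ and $\beta'(H)$ be the left and right sides
of the formula for the group $H$. The hypoelementary subgroups of $G$
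have the form $K\rtimes\langle h\rangle$, so $\beta(H)=\beta'(H)$ for
them by Corollary \ref{hypo}. The table of marks is triangular with
nonzero diagonal. Hence there are rational numbers $q_H$, indexed by
hypoelementary subgroups, with
\[
\sum_Hq_H\,|(G/H)^{H'}|=1\quad\text{for all hypoelementary }H'.
\]

The complex $C_*(X)\otimes_G\Z_p[G/H]$ computes $H_*(X/H;\Z_p)$. After
clearing denominators, Conlon's theorem gives
$\beta(G)=\sum q_H\beta(H)$. On the other hand, $\Theta_\omega(F_{Q,g})$
is invariant under conjugation of the pair $(Q,g)$, so
\[
\beta'(H)=\frac1{|G|}\sum_Q\sum_{g\in N_G(Q)}
|(G/H)^{\langle Q,g\rangle}|\ \Theta_\omega(F_{Q,g}).
\]
Each $\langle Q,g\rangle$ is hypoelementary. Therefore
$\beta'(G)=\sum q_H\beta'(H)=\beta(G)$.
\qed

\medskip

\noindent{\bf Example:} Let $G=\Z/p^e$ act freely away from the origin,
so that $n=r(p-1)p^{e-1}$ for some $r$. Put
\[
F_t(z)=\Big(\frac{1-z^{p^t}}{1-z^{p^{t-1}}}\Big)^{rp^{e-t}}.
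\]
Torsion occurs only in odd degrees $k\ge3$. For such $k$ and
$1\le c\le e$, the number $\beta_{k,c}$ is the sum of the coefficients
of $z^m$, $m\ge k$, in
\[
p^{-e}\Big(p^cF_c+\sum_{t=c+1}^e(p^t-p^{t-1})F_t\Big).
\]
For $G=\Z/4$ and $L=\Z[i]^2$ this gives
$H^3(X/G;\Z)\cong\Z/4\oplus(\Z/2)^2$.

\medskip

\noindent{\bf Example:} Let $G=\Z/4$ act on $L=A_3\oplus A_3=I_{4,1}^2$
by the Coxeter element. Then $F_{Q,g}=(1+z_0)^2(1\pm z_0^2z_1)^2$, with
the plus sign exactly when $\langle Q,g\rangle=G$. The groups
$H^0,\dots,H^6$ of $X/G$ are
\[
\Z,\quad0,\quad\Z^5,\quad\Z^4\oplus(\Z/2)^{10},\quad\Z^5,\quad
(\Z/4)^3,\quad\Z.
\]

\section{Crystallographic groups}

In this section $X=\R^n/L$ carries the affine action defined by
$\Gamma$, and $|P|=p$.

\medskip

\noindent{\bf Proof of Theorem \ref{cryst}:}
Let $g\in N_G(P)$. The summands in (\ref{decomp}) are of the forms
$I_{p,1}\otimes R_\lambda$, $M_p\otimes R_\lambda$ and
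$M_1\otimes R_\lambda$. They contribute the eigenvalue $\lambda$ to
$\mathsf R$, $\mathsf S$ and $\mathsf T$ respectively. Hence
\[
F_{P,g}(z_0,z_1)=\prod_{\mathsf R}\frac{1-(\lambda z_0)^p}{1-\lambda z_0}
\prod_{\mathsf S}(1-\lambda^pz_0^pz_1)\prod_{\mathsf T}(1-\lambda z_0z_1),
\]
and $F_{P,g}(\alpha x,-1/\alpha)=F_g^++\alpha F_g^-$. The three modules
are defined over $\F_p$, so each list of eigenvalues is stable under
$\lambda\mapsto\lambda^p$. It follows that
$F_{P,g}(1,-x)=|\mathsf R^g|\det(1+xg\mid L^P)$.

\smallskip

Suppose that the extension splits over $P$. Its class is killed by
$\ell=[G:P]$, so $G$ has a fixed point on $\R^n/\ell^{-1}L$, and this
$G$-space is isomorphic to $X_L$. Choose a $P$-fixed origin in $X$. By
Lemma \ref{isogeny} and the remarks before it, the projection
$X\to\R^n/\ell^{-1}L$ induces an isomorphism on $H_*(-/G;R)$. So
Theorem \ref{main} applies, and its right side is an average over $W$.
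With $j=\lceil(d_0-d_1)/2\rceil$, the image of
$(-1)^{d_1}z_0^{d_0}z_1^{d_1}$ under $\Theta_\omega$ is $y$ times
\[
\delta_{d_0,d_1}x^{d_1+1}+\frac{x}{1-\omega x^2}
\big(\omega x^{d_1+2}-\omega^jx^{d_1+2j}\big).
\]
Sum this over the monomials of $F_{P,g}$. The expressions
$\delta_{d_0,d_1}x^{d_1}$, $x^{d_1}$ and $\omega^jx^{d_1+2j}$ add up to
$\prod_{\mathsf T}(1+\lambda x)$, $F_{P,g}(1,-x)$ and
$F_g^++\omega xF_g^-$ respectively. This is the first formula.

\smallskip

Suppose now that the extension does not split over $P$. The group $P$
acts freely on $G/N_G(P)$ away from one point, so $R[G/N_G(P)]$ is the
sum of $R$ and a projective module. Since $H_*(X)$ is torsion-free, the
torsion of $H_m(X/G;R)$ is $(\mathcal T_m)_W$, where $\mathcal T_m$ is
the torsion of $H_m(X/P;R)$.

Let $\gamma\in\Gamma$ lie over a generator $u$ of $P$, and put
$v=\gamma^p\in L^P$. Its class $\bar v\in\mathsf T$ is nonzero, and
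conjugating $\gamma$ shows that $g\bar v=\omega\bar v$. By the
classification of $\Z P$-lattices \cite[\S34]{CR}, $L=\Z^t\oplus L''$
with $\widehat H^0(P,L'')=0$. Replacing $\gamma$ by a power and
multiplying it by a translation, we can arrange that $v$ lies in $\Z^t$
and has a coordinate equal to $1$. Then $L=\Z v\oplus L'$ over $P$, and
$X=\mathbb S^1\times X_{L'}$ with $P$ rotating the circle.

Thus $C_*(X/P;R)$ is the mapping cone of $u-1$ on $C_*(X_{L'};R)$, and
the image of a class $v\wedge w$ is represented by $\nu w$ in the
shifted summand. By Lemmas \ref{model} and \ref{blocks},
$C_*(X_{L'};R)$ is quasi-isomorphic over $RP$ to a sum of complexes with
homology in one degree, hence to its own homology. So $v\wedge w$ maps
to zero whenever $\nu w=0$ in homology.

Let $\mathcal U_m=\widehat H^{-1}(P,\wedge^mL\otimes R)$, the torsion of
$H_m(X;R)_P$. The long exact sequence of the cone shows that the summand
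of $\mathcal U_m$ coming from $\wedge^mL'$ maps isomorphically onto
$\mathcal T_m$. We have just seen that the complementary summand
$\bar v\wedge\mathcal U_{m-1}$ maps to zero. As the complex
$(\mathcal U_*,\bar v\wedge-)$ is exact, we get exact sequences of
$\F W$-modules
\begin{equation}\label{koszul}
0\to\mathcal T_{m-1}\otimes R_\omega\to\mathcal U_m\to\mathcal T_m\to0 .
\end{equation}

It remains to find the Brauer character of $\mathcal U_m$. Let $h$ be
the $p'$-part of $g$, and let $D$ present $M=L\otimes R$ over
$P\rtimes\langle h\rangle$. The equivariant inclusion of $(M\to0)$ in
$D$ is a homotopy equivalence of complexes of $R$-modules. Hence,
equivariantly,
\[
H_m(\cS(D))\cong\operatorname{Tor}_m^{\Sym M}(R,R)=\wedge^mM .
\]
Decompose $\cS(D)$ by Lemma \ref{classify}. The summands
$\cE_0(d)\otimes R_\lambda$ are projective and contribute nothing. The
homology of $\cE_1(d)\otimes R_\lambda$ is
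$(\fa_{d_0+1}/\fa_{d_0+2})\otimes R_\lambda$, in degree $d_0$. Its
$P$-coinvariants are $R$ if $d_0-d_1$ is even. Otherwise they are $\F$,
with $h$ acting by $\lambda\omega^{(d_0-d_1+1)/2}$. The same summand
contributes $\lambda\alpha^{d_0-d_1}x^{d_0}$ to $F_g^++\alpha F_g^-$. So
the Brauer characters of the $\mathcal U_m$ have generating function
$\omega F_g^-$. By (\ref{koszul}), those of the $\mathcal T_m$ have
generating function $\omega F_g^-/(1+\omega x)$. Averaging over $W$ and
passing to cohomology gives the second formula.
\qed

\section{Dependence on the lattice}

To prove Theorem \ref{finite} we show that the cohomology of the
quotients detects the orders of Ext groups between lattices.

\begin{lemma}\label{ext}
Let $L$ and $L'$ be $\Z G$-lattices of the same rank. Suppose that
$X_{L^2\oplus M}/G$ and $X_{L'^2\oplus M}/G$ have isomorphic integral
cohomology groups for every lattice $M$. Then
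$|\Ext^1_{\Z G}(L,M)|=|\Ext^1_{\Z G}(L',M)|$ for every lattice $M$.
\end{lemma}
\Proof
Put $U=L^2\oplus(\Z G)^4$ and $N=U\oplus M^2$, and let $n$ be the rank
of $N$. The action on $X_N$ preserves orientation, and the set $\Sigma$
of points with nontrivial stabilizer has codimension at least $4$. By
Poincar\'e duality and general position,
\[
H^{n-2}(X_N/G)\cong H^{n-2}(X_N/G,\Sigma/G)\cong
H_2((X_N-\Sigma)/G)\cong H_2(N\rtimes G).
\]
The equivariant stable splitting of $X_U\times X_{M^2}$ gives
\[
H_2(N\rtimes G)\oplus H_2(G)\cong
H_2(U\rtimes G)\oplus H_2(M^2\rtimes G)\oplus(U\otimes M^2)_G .
\]
Apply the hypothesis for this $M$ and for $M=0$. Cancelling finitely
generated abelian groups, we get $(L\otimes M)_G\cong(L'\otimes M)_G$.
The torsion subgroup of $(L\otimes M)_G$ is
$\widehat H^{-1}(G,L\otimes M)$, which is dual to
$\Ext^1_{\Z G}(L,M^*)$.
\qed

\medskip

We need two facts about lattices over $\Z_pP$, for a finite $p$-group
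$P$. First, there are only finitely many indecomposable ones if and only
if $P$ is cyclic of order at most $p^2$ (\cite{HR}, \cite[\S33]{CR}).
Second, each nonprojective indecomposable lattice $Z$ has an almost
split sequence \cite{RS}. This is a nonsplit exact sequence of lattices
$0\to Z'\to Y\to Z\to0$ such that every map from a lattice to $Z$ that
is not a split surjection lifts to $Y$. The use of these sequences to
detect summands follows an idea of Benson and Parker \cite{BP}.

\medskip

\noindent{\bf Proof of Theorem \ref{finite}:}
Assume (2). For $p$ dividing $|G|$, each indecomposable $\Z_pG$-lattice
is a summand of one induced from an indecomposable lattice over a Sylow
subgroup, so there are finitely many. Take as invariants the rank and
all their multiplicities in the completions of $L$. These determine the
Betti numbers by (\ref{rank}). If $L\otimes\Z_p\cong L'\otimes\Z_p$,
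then $L'$ embeds in $L$ with index prime to $p$. By Lemma \ref{isogeny}
the two quotients have the same $p$-torsion. This proves (1).

Assume (1), and let $\theta(L)$ be the vector of invariants, with the
rank included. Let $P$ be a Sylow $p$-subgroup. For a $\Z_pP$-lattice
$Z$, let $\epsilon(L,Z)$ be the length of
$\Ext^1_{\Z_pP}(L\otimes\Z_p,Z)$. The character of $Z$ takes values in
$\Q_p\cap\Q(\zeta_{|P|})=\Q$. So some multiple of $Z\otimes\Q_p$ is
defined over $\Q$, and some multiple $Z^a$ is the completion of a
$\Z P$-lattice $M_Z$. Lemma \ref{ext}, applied to $\Ind_P^GM_Z$, shows
that $\epsilon(L,Z)$ depends only on $\theta(L)$.

For $Z$ indecomposable and nonprojective, use its almost split sequence
to define
\[
\delta_Z(L)=\epsilon(L,Z')-\epsilon(L,Y)+\epsilon(L,Z).
\]
This function is additive and depends only on $\theta(L)$. For a
$\Z_pP$-lattice $U$, let $\rho(U)$ be the length of the cokernel of
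$\Hom_P(U,Y)\to\Hom_P(U,Z)$. It is positive exactly when $Z$ is a
summand of $U$. Take $U=L\otimes\Z_p$, and let $\Omega U$ be the kernel
of a projective cover over $\Z_pP$. Maps from a projective module lift
to $Y$, so the cokernel of $\Ext^1(U,Y)\to\Ext^1(U,Z)$ has length
$\rho(\Omega U)$. The long exact sequence now gives
\[
\delta_Z(L)=\rho(U)+\rho(\Omega U).
\]
In particular, for fixed $L$ only finitely many $\delta_Z(L)$ are
nonzero.

Choose lattices $L_1,\dots,L_s$ such that the $\theta(L_i)$ span all
values of $\theta$ over $\Q$. If $\delta_Z$ vanishes on every $L_i$,
then by additivity it vanishes on every lattice. But
$\delta_Z(\Ind_P^GM_Z)>0$. So each $Z$ has $\delta_Z(L_i)\ne0$ for some
$i$, and there are only finitely many $Z$. Hence $P$ is cyclic of order
at most $p^2$.
\qed

\end{document}
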